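\documentclass[a4paper,10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}

\title{Strong Homogenisation of a Passive Scalar in a Lattice of Random Vortices: Optimal Rates and Vanishing Diffusivity}
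\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butori, Mayorcas and Morlacchi studied a passive scalar with diffusivity $\kappa$, stirred by white-in-time vortices of radius $c/N$ on a lattice of mesh $1/N$. For fixed $\kappa$ they proved weak convergence to a heat equation as $N\to\infty$. We prove convergence in $L^2$ at the optimal rate $1/N$, and almost sure convergence in $C([0,T];L^2)$. For $c>1$ the mean square error is of exact order $\min\{1,N^{-2}\log(e/\kappa)\}$, uniformly in $\kappa$. We show that the effective diffusivity stays positive as $\kappa\to0$ if and only if $c>1/2$, although numerical evidence had placed this threshold at $\sqrt2/2$. Finally, for every $c$, we identify the limit of the solution and of its mean energy when $N\to\infty$ and $\kappa\to0$ at arbitrary relative speeds. The limit equation can have memory, and the energy is dissipated with an explicit delay.
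\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limit $N\to\infty$ of the equation
\begin{equation}\label{eq:spde}
du^N_t=\kappa\Delta u^N_t\,dt+\sqrt2\sum_{k\in(\Z/N\Z)^2}(\nabla^\perp\psi)(Nx-k)\cdot\nabla u^N_t\circ dW^k_t,\qquad u^N_0=u_0,
\end{equation}
on $\T^2=\R^2/\Z^2$. The $W^k$ are independent Brownian motions, and $\psi$ is a smooth radial stream function supported in a disc of radius $c$. Neighbouring vortices overlap when $c>1/2$, and they cover the torus when $c>\sqrt2/2$.

Galeati \cite{Gal20} discovered that small-scale transport noise produces a deterministic diffusion in the limit. For spatially homogeneous noise, rates in negative Sobolev norms were obtained in \cite{FGL24}, and Gaussian fluctuations are studied in \cite{KLM25}. Agresti \cite{Agr24} proved convergence in probability in $C([0,T];L^2)$ by compactness. He deduced anomalous dissipation when the frequency of the noise grows fast enough as $\kappa\to0$, and raised the question of how fast it must grow.

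Locally supported vortices were considered in \cite{FGL22}. Their It\^o--Stratonovich corrector oscillates and may degenerate. The work closest to ours is that of Butori, Mayorcas and Morlacchi \cite{BMM25}, who identified the limit of \eqref{eq:spde} by periodic homogenisation. Their Theorem 2.7 states that $\EE|\ip{u^N_t-\bar u_t,\phi}|^2\to0$ for fixed $\kappa$ and smooth $\phi$, where $\bar u$ solves a heat equation with diffusivity $C(c,\kappa)$. Their Theorem 2.8 states that, as $\kappa\to0$, this diffusivity vanishes if $c\le1/2$ and stays positive if $c\ge\sqrt2/2$. Their simulations suggest that it vanishes for $1/2<c<\sqrt2/2$. In Remark 2.9 they leave open convergence rates, almost sure convergence in $C([0,T];L^2)$, and anomalous dissipation.

Our first goal is a strong and sharp form of the scaling limit (Theorem \ref{th:rate}). The second is to locate the threshold for a positive limiting diffusivity, which turns out to be $c=1/2$ (Theorem \ref{th:diff}). The third is to remove the restriction that $\kappa$ be fixed (Theorem \ref{th:joint}). This gives necessary and sufficient conditions on $(c,\kappa,N)$ for strong convergence and for anomalous dissipation.

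Several of our tools have precedents. The entropy estimate of Section \ref{sec:var} is an operator analogue of the argument of Luo, Tang and Zhao \cite{LTZ24} for the energy spectrum under homogeneous noise. The mean is treated by the spectral method, as in \cite{BS04}. The limit with memory is a double porosity model \cite{ADH90}; see \cite{KS13} for partially degenerate coefficients. The logarithmic lifetime of a scalar fluctuation in a smooth flow goes back to Batchelor \cite{Bat59}, and rigorous bounds for fixed random flows are in \cite{BBP21,GY21}. Here the number of vortices diverges and the flow may have invariant regions, so we prove what we need directly.

Section \ref{sec:setting} contains the setting and the statements. The three theorems are proved in Sections \ref{sec:scaling}, \ref{sec:diff} and \ref{sec:joint}. Two facts about the geometry of the vortices are proved in the appendices.

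\subsection{Notation and Preliminaries}

We write $\|\cdot\|$ and $\ip{\cdot,\cdot}$ for $L^2$ norms and products, $\T_N=\R^2/N\Z^2$, and $Y=\R^2/\Z^2$ for the periodicity cell. Periodic sets and functions are identified with their images in $Y$. Fourier series on $\T^2$ are written $\sum_{\xi\in2\pi\Z^2}\hat u(\xi)e^{i\xi\cdot x}$. Integral operators are identified with their kernels, and $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm HS}$ are the operator and Hilbert--Schmidt norms. The constant $K$ may change from line to line. Unless stated otherwise it depends only on $\psi$.

\section{Setting}\label{sec:setting}

\subsection{The Noise and the Effective Diffusivity}

Throughout, $\kappa\in(0,1]$, $N>2c$ is an integer, and $\psi(y)=f(|y|)$ is smooth on $\R^2$, with
\begin{equation}\label{eq:H}
f(r)=0\quad\text{for }r\ge c,\qquad f'(r)\ne0\quad\text{for }0<r<c.
\end{equation}
The second condition says that each vortex is active on its whole punctured disc. It is also used in \cite[Lem.~4.1]{BMM25}, and the profiles simulated there satisfy it. Put $\omega(r)=f'(r)/r$, let $B_k$ be the open disc of radius $c$ about $k$, and set
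\[
\sigma_k(y)=\omega(|y-k|)(y-k)^\perp,\quad X_k=\sigma_k\cdot\nabla,\quad A=\sum_{k\in\Z^2}\sigma_k\otimes\sigma_k,\quad H=\kappa I+A.
\]
For $u_0\in L^2$, the It\^o form of \eqref{eq:spde} has a unique solution, and almost surely
\begin{equation}\label{eq:energy}
\|u^N_t\|^2+2\kappa\int_0^t\|\nabla u^N_s\|^2ds=\|u_0\|^2,
\end{equation}
see \cite[Prop.~2.4]{BMM25}. By \cite[Prop.~3.8 and Sec.~4.2]{BMM25} the homogenised matrix is scalar:
\begin{equation}\label{eq:C}
C(c,\kappa)|\xi|^2=\inf_{\chi\in C^\infty(Y)}\int_Y(\xi+\nabla\chi)\cdot H(\xi+\nabla\chi),\qquad\xi\in\R^2.
\end{equation}
Let $C_0=\lim_{\kappa\downarrow0}C(c,\kappa)$. Exchanging two infima shows that $C_0$ is given by \eqref{eq:C} with $A$ in place of $H$.

\subsection{The Limit Objects for Vanishing Diffusivity}

Let $c>1/2$. The \emph{stirred region} is the connected open set
\[
\Omega=\bigcup_{k\in\Z^2}\{y:(1-c)_+<|y-k|<c\},
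\]
and $|\Omega|$ denotes its area per cell. If $c>1$ then $\Omega=\R^2$, and if $c=1$ then $\Omega=\R^2\setminus\Z^2$. If $c<1$, the complement consists of the \emph{cores} $\{|y-k|\le1-c\}$, where only $X_k$ acts, and of the \emph{holes} $\R^2\setminus\bigcup_kB_k$, where no vortex acts. In all cases $\Omega$ is invariant under the flow of every $X_k$.

Let $\varphi_t$ be the stochastic flow of $d\varphi=\sqrt2\sum_k\sigma_k(\varphi)\circ dW^k$. We show in Appendix \ref{app:lyap} that its Lyapunov exponent
\[
\gamma=\lim_{t\to\infty}t^{-1}\log\|D\varphi_t(y)\|_{\rm op}\qquad(\text{a.s., for a.e. }y\in\Omega)
\]
is a positive constant depending only on $\psi$.

Let $\K_0$ be the space of $\phi\in L^2(Y)$ that equal a constant $\phi_\Omega$ on $\Omega$ and are radial in the core. Let $\K_\lambda=\K_0\cap H^1(Y)$ for $0<\lambda<\infty$, and let $\K_\infty$ be the constants. On $\K_\lambda$ consider the closed form
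\[
b_\xi(\phi)=C_0|\xi|^2|\phi_\Omega|^2+\lambda\|\nabla\phi\|^2,
\]
with the last term omitted if $\lambda\in\{0,\infty\}$. Let $\mathcal B_\xi$ be its operator on the $L^2$ closure of $\K_\lambda$, and define
\[
U_t(x,y)=\sum_\xi\hat u_0(\xi)e^{i\xi\cdot x}(e^{-t\mathcal B_\xi}1)(y),\qquad\bar U_t(x)=\int_YU_t(x,y)\,dy.
\]
We write $p_t(x)$ for the value of $U_t(x,\cdot)$ on $\Omega$. There are three cases.
\begin{itemize}
\item If $c\ge1$ or $\lambda=\infty$, then $U_t=\bar U_t=e^{tC_0\Delta}u_0$.
\item If $c<1$ and $0<\lambda<\infty$, then $U$ solves the double porosity system $\partial_t\bar U=C_0\Delta p$, with $\partial_tU=\lambda\Delta_yU$ off $\Omega$ and $U=p$ on $\overline\Omega$.
\item If $c<1$ and $\lambda=0$, then $U_t=u_0$ off $\Omega$, and $\bar U_t=|\Omega|\,e^{tC_0\Delta/|\Omega|}u_0+(1-|\Omega|)u_0$.
\end{itemize}

\subsection{Main Results}

\begin{theorem}\label{th:rate}
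Let $c>0$ and $\bar u_t=e^{tC(c,\kappa)\Delta}u_0$.
\begin{enumerate}
\item For all $u_0\in H^1(\T^2)$, $\kappa\in(0,1]$ and $N>2c$,
\[
\sup_{t\ge0}\EE\|u^N_t-\bar u_t\|^2\le K\frac{\tau(\kappa)}{N^2}\|\nabla u_0\|^2,\qquad
\tau(\kappa)=\begin{cases}\log(e/\kappa),&c>1,\\1/\kappa,&c\le1.\end{cases}
\]
\item If $u_0\in H^1$ is not constant and $t>0$, there are $b>0$ and $N_0$ such that
\[
\EE\|u^N_t-\bar u_t\|^2\ge b\min\{1,N^{-2}\log(e/\kappa)\}\qquad\text{for }N\ge N_0.
\]
If $c>1$, then $b$ and $N_0$ do not depend on $\kappa$.
\item For fixed $\kappa$, $T$ and $u_0\in L^2$, we have $u^N\to\bar u$ almost surely in $C([0,T];L^2)$, however the noises for different $N$ are coupled.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:diff}
We have $C(c,\kappa)\ge C_0+\kappa$. Moreover:
\begin{enumerate}
\item $C_0>0$ if and only if $c>1/2$.
\item If $c>\sqrt2/2$ and $c\ne1$, then $C(c,\kappa)\le C_0+K\kappa$.
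\end{enumerate}
\end{theorem}

The numerical fits in \cite{BMM25} give $C_0\approx0$ for $1/2<c<\sqrt2/2$, and a correction of order $\kappa^\alpha$ with $\alpha<1$ for $\sqrt2/2<c<\sqrt5/2$. By Theorem \ref{th:diff}, neither is the true asymptotic behaviour, except possibly the second at $c=1$.

\begin{theorem}\label{th:joint}
Let $u_0\in L^2$ and $\kappa=\kappa_N\to0$. If $c\le1/2$, then $\EE\|u^N_t-u_0\|^2\to0$ for every $t$. If $c>1/2$, assume that
\[
\kappa_NN^2\to\lambda\in[0,\infty],\qquad\frac{\log(1/\kappa_N)}{2\gamma N^2}\to t_*\in[0,\infty],
\]
as can always be arranged along a subsequence. Then the following hold.
\begin{enumerate}
\item For all $\phi\in L^2$ and $T>0$, $\ \sup_{t\le T}\EE|\ip{u^N_t-\bar U_t,\phi}|^2\to0$.
\item For every $t\ge0$,
\[
\EE\|u^N_t\|^2\to\|U_{(t-t_*)_+}\|^2_{L^2(\T^2\times Y)}.
\]
For non-constant $u_0$, the dissipation $2\kappa_N\EE\int_0^t\|\nabla u^N_s\|^2ds$ has a positive limit if and only if $t>t_*$.
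\item For non-constant $u_0$, we have $\EE\|u^N_t-e^{tC_0\Delta}u_0\|^2\to0$ for all $t>0$ if and only if
\[
\kappa_NN^2\to\infty\quad(\text{when }1/2<c<1),\qquad\log(1/\kappa_N)=o(N^2)\quad(\text{when }c\ge1).
\]
\end{enumerate}
\end{theorem}

For example, if $c\ge1$ the solution always converges weakly to the heat flow, but its mean energy follows that of the heat flow with delay $t_*$.

\begin{remark}
By Theorem \ref{th:rate} ii), the power $N^{-2}$ is optimal for every $c$, and the factor $\log(e/\kappa)$ is optimal for $c>1$. Taking $\lambda=1$ in Theorem \ref{th:joint} iii) shows that for $1/2<c<1$ the factor $1/\kappa$ cannot be replaced by $o(1/\kappa)$. We do not determine the best factor for $c=1$ or $c\le1/2$, nor the order of $C(c,\kappa)-C_0$ for $c\in[1/2,\sqrt2/2]\cup\{1\}$.
\end{remark}

\subsection{Rescaling and Basic Identities}

The proofs use $v_t(y)=N^{-1}u^N_{t/N^2}(y/N)$ on $\T_N$. Then $\|v_0\|=\|u_0\|$, $\|\nabla v_0\|=N^{-1}\|\nabla u_0\|$, and, with rescaled Brownian motions,
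\[
dv=Lv\,dt+\sqrt2\sum_kX_kv\,dW^k,\qquad L=\kappa\Delta+\sum_kX_k^2=\nabla\cdot H\nabla.
\]
Put $P_t=e^{tL}$, $\D(g)=\sum_k\|X_kg\|^2$ and $\E(g)=\kappa\|\nabla g\|^2+\D(g)$. The mean, the fluctuation and the variance are
\[
m_t=\EE v_t=P_tv_0,\qquad w_t=v_t-m_t,\qquad V_t=\EE\|w_t\|^2.
\]
Let $\Phi_t$ be the random solution map, and define a symmetric operator $Q_t$ by $\ip{z,Q_tz}=\EE\|\Phi_tz\|^2$. It commutes with lattice translations. By \eqref{eq:energy}, $0\le Q_t\le1$ and $Q_t$ decreases in $t$.

For functions of two points, put $X_k^{(2)}=X_k^x+X_k^y$ and $L^{(2)}=\kappa(\Delta_x+\Delta_y)+\sum_k(X^{(2)}_k)^2$. If $F$ is a smooth kernel, then $X_k^{(2)}F$ is the kernel of the commutator $[X_k,F]$. For smooth data, It\^o's formula gives $\EE[v_t\otimes v_t]=e^{tL^{(2)}}(v_0\otimes v_0)$. Hence $\Cov_t=\EE[w_t\otimes w_t]$ is smooth and solves
\begin{equation}\label{eq:cov}
\partial_t\Cov_t=L^{(2)}\Cov_t+2\sum_kX_km_t\otimes X_km_t.
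\end{equation}
Taking the trace here and in Duhamel's formula, we get
\begin{equation}\label{eq:V}
V_t'=-2\kappa\EE\|\nabla w_t\|^2+2\D(m_t),\qquad V_t=2\sum_k\int_0^t\ip{X_km_s,Q_{t-s}X_km_s}\,ds.
\end{equation}
The second identity extends to $L^2$ data by density.

The geometric input is the following proposition, proved in Appendix \ref{app:geom}. The flow $g_k^s$ of $X_k$ turns the circle of radius $r$ about $k$ through the angle $s\omega(r)$. Let $\Gamma$ be the group generated by these twists, and let $\Omega^{(2)}=\{(x,y)\in\Omega^2:x\ne y\}$.

\begin{proposition}\label{prop:geom}
Let $c>1/2$. Then $\Gamma$ acts transitively on $\Omega$ and on $\Omega^{(2)}$. For each compact $\Sigma\subset\Omega$ there are $R$ and $K_\Sigma$ such that, for smooth $h$ on $\R^2$ and $F$ on $\R^4$,
\begin{align}
\inf_{a\in\R}\int_\Sigma|h-a|^2&\le K_\Sigma\sum_k\int_{|x|<R}|X_kh|^2,\label{eq:P1}\\
\inf_{a\in\R}\int_{\Sigma\times\Sigma}|F-a|^2&\le K_\Sigma\sum_k\int_{|(x,y)|<R}|X^{(2)}_kF|^2.\label{eq:P2}
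\end{align}
\end{proposition}

Set $\Theta=1$ if $c>1$, and $\Theta=1/\kappa$ if $c\le1$. Using \eqref{eq:P1} in the first case and the usual Poincar\'e inequality in the second, we obtain for any fixed disc $\Sigma$
\begin{equation}\label{eq:Ptheta}
\sum_{j\in(\Z/N\Z)^2}\inf_a\|h-a\|^2_{L^2(j+\Sigma)}\le K_\Sigma\,\Theta\,\E(h).
\end{equation}
In the same way, $\|h-\int_Yh\|^2\le K\Theta\int_Y\nabla h\cdot H\nabla h$ for functions on $Y$.

\section{The Scaling Limit}\label{sec:scaling}

We estimate the mean and the variance separately, and then combine them. In this section $C=C(c,\kappa)$ and $I_0=\|\nabla v_0\|^2$, so that $\E(m_t)\le\E(v_0)\le KI_0$. We use Theorem \ref{th:diff} i), whose proof depends only on \eqref{eq:P1}.

\subsection{Homogenisation of the Mean}

If $\theta\in\frac{2\pi}N\Z^2$ and $\phi\in L^2(Y)$, then $P_t(e^{i\theta\cdot y}\phi)=e^{i\theta\cdot y}e^{-tL_\theta}\phi$, where $L_\theta$ is the operator of the form
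\[
a_\theta(\phi)=\|H^{1/2}(\nabla+i\theta)\phi\|_{L^2(Y)}^2.
\]

\begin{lemma}\label{lem:mean}
For all $t\ge0$, $\ \|m_t-e^{tC\Delta}v_0\|^2\le K\Theta I_0$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. The modes of $v_0$ with $\Theta|\theta|^2>\delta$ have total squared norm at most $\Theta I_0/\delta$, and both semigroups are contractions. The other modes evolve in mutually orthogonal subspaces. So it suffices to show that
\begin{equation}\label{eq:fibre}
\|e^{-tL_\theta}1-e^{-tC|\theta|^2}\|\le K\eps,\qquad\text{where }0<\eps:=\sqrt\Theta|\theta|\le\sqrt\delta.
\end{equation}
Let $\mu_1\le\mu_2$ be the lowest eigenvalues of $L_\theta$, and let $\phi$ be a normalised ground state. We have $a_\theta\ge\frac12a_0-K|\theta|^2\|\cdot\|^2$, so the min--max principle gives $\mu_2\ge1/(K\Theta)$ if $\delta$ is small. Since $a_\theta(1)\le K|\theta|^2$, the component of $1$ orthogonal to $\phi$ has norm at most $K\eps$. Therefore
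\[
\|e^{-tL_\theta}1-e^{-t\mu_1}\|\le K\eps,\qquad\textstyle\|\phi-\int\phi\|^2=1-|\int\phi|^2\le K\eps^2.
\]
Let $\chi$ be the minimiser in \eqref{eq:C} for $\xi=\theta$. Then $\mu_1\le a_\theta(e^{i\chi})=C|\theta|^2$. We also have $\|\phi-\int\phi\|\le K\sqrt C\eps$. For $c>1$ this holds because $C\ge C_0>0$. For $c\le1$ it follows from $\kappa\|(\nabla+i\theta)\phi\|^2\le C|\theta|^2$ and $C\ge\kappa$.

The flux $j=H(\theta+\nabla\chi)$ is divergence free, and $\int j\cdot\theta=\|H^{-1/2}j\|^2=C|\theta|^2$. In particular $\|j\|\le K\sqrt C|\theta|$. Hence
\[
\sqrt{C\mu_1}\,|\theta|\ge\Big|\int j\cdot(\nabla+i\theta)\phi\Big|=\Big|\int(j\cdot\theta)\phi\Big|\ge C|\theta|^2(1-K\eps).
\]
Thus $1-K\eps\le\mu_1/(C|\theta|^2)\le1$, which gives \eqref{eq:fibre} uniformly in $t$.
\end{proof}

\subsection{Controlling the Variance}\label{sec:var}

By density we may take $v_0$ smooth and non-constant. Let $G_t$ be the average of the kernels $\Cov_t(\cdot+j,\cdot+j)$ over $j\in(\Z/N\Z)^2$. Then $G_t\ge0$, $G_t1=0$, $\tr G_t=V_t$ and $\tr(-\Delta G_t)=\EE\|\nabla w_t\|^2$. Put
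\[
M=\sup_{t\ge0}V_t+\Theta I_0<\infty.
\]

\begin{lemma}\label{lem:op}
For all $t\ge0$, $\ \|G_t\|_{\rm op}\le KN^{-2}\min\{M,\|v_0\|^2\}$.
\end{lemma}

\begin{proof}
Let $o_k(s)=\EE\inf_a\|v_s-a\|^2_{L^2(B_k)}$. The function $X_kP_{t-s}\phi$ has mean zero and vanishes outside $B_k$. The mild formulation and It\^o's isometry give
\[
\EE\ip{w_t,\phi}^2=2\sum_k\int_0^t\EE\ip{v_s,X_kP_{t-s}\phi}^2ds\le2\sum_k\int_0^to_k(s)\|X_kP_{t-s}\phi\|^2ds.
\]
Averaging over the lattice translates of $\phi$ replaces each $o_k$ by $N^{-2}\sum_jo_j$. The sum $\sum_jo_j$ is at most $K\|v_0\|^2$. It is also at most $KM$, by \eqref{eq:Ptheta} applied to $m_s$. Finally, $2\int_0^\infty\D(P_s\phi)\,ds\le\|\phi\|^2$.
\end{proof}

Let $\Pi_r$ be the projection onto the frequencies $|\theta|\le r$. There are at most $Kr^2N^2$ nonzero such frequencies. By Lemma \ref{lem:op} we can fix $r>0$, depending only on $\psi$, such that
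\begin{equation}\label{eq:low}
\tr(\Pi_rG_t)\le M/4\qquad\text{for all }t.
\end{equation}

\begin{proposition}\label{prop:var}
We have $M\le K\tau(\kappa)I_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:V} and \eqref{eq:low}, $V'\le-2\kappa r^2(V-M/4)+KI_0$. Since $V_0=0$, this gives $V\le M/4+KI_0/\kappa$, and hence $M\le KI_0/\kappa$.

Now let $c>1$. We may assume that $N$ exceeds any given constant, because $V_t\le KN^2I_0$ by \eqref{eq:energy} and the Poincar\'e inequality on $\T_N$.

\emph{Step 1: a commutator inequality.} We claim that every smooth kernel $F$ satisfies
\begin{equation}\label{eq:key}
\|(1-\Pi_r)F\|_{\rm HS}^2\le K\sum_k\|[X_k,F]\|_{\rm HS}^2.
\end{equation}
The integral $\int_{[0,1]^2}|e^{i\theta\cdot z}-1|^2dz$ is bounded below for $|\theta|\ge r$. By Plancherel's identity, the left side of \eqref{eq:key} is therefore at most
\[
K\sum_{j,j'}\int_{j'+[0,1]^2}\inf_a\|F(\cdot,y)-a\|^2_{L^2(j+[0,2]^2)}\,dy.
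\]
If $|j-j'|$ exceeds a suitable constant, apply \eqref{eq:P1} with $y$ fixed. The vortices that occur vanish at $y$, so $X^x_kF=X_k^{(2)}F$ for them. For the remaining pairs, apply \eqref{eq:P2} with $\Sigma$ a fixed large disc about $j$. The enlarged domains have bounded overlap, and summing proves \eqref{eq:key}.

\emph{Step 2: entropy.} Let $a_*=\eps\kappa MN^{-2}$, with a small constant $\eps$ chosen in Step 3. Define
\[
\eta(a)=\int_0^a\log_+(s/a_*)\,ds,\qquad\beta(a)=(\sqrt a-\sqrt{a_*})_+,\qquad S_t=\tr\eta(G_t).
\]
By Lemma \ref{lem:op}, $0\le\eta'\le\Lambda$ on $[0,\|G_t\|_{\rm op}]$, where $\Lambda=K_\eps\log(e/\kappa)\ge1$. Hence $0\le S_t\le\Lambda V_t$. The operators $\eta'(G_t)$ and $\beta(G_t)$ have finite rank and smooth kernels. Expanding in eigenbases of two nonnegative operators $G,\tilde G$ gives Klein's inequality
\[
0\le\tr\big[\eta(\tilde G)-\eta(G)-\eta'(G)(\tilde G-G)\big]\le\|\tilde G-G\|_{\rm HS}^2/(2a_*).
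\]
It follows that $S_t'=\tr(\eta'(G_t)\partial_tG_t)$.

Insert the lattice average of \eqref{eq:cov}. The molecular term contributes $2\kappa\tr(\Delta G\eta'(G))\le0$. The source is nonnegative with trace $2\D(m_t)$, so it contributes at most $K\Lambda I_0$. For the noise term, take an eigenbasis $(\phi_i)$ of $G$ with eigenvalues $a_i$, and write $X^k_{ij}=\ip{\phi_i,X_k\phi_j}$. This is defined whenever $a_i\ne a_j$, since one of the two eigenfunctions is then smooth. We find
\begin{align*}
\tr\big(\eta'(G)[X_k,[X_k,G]]\big)&=-\sum_{i,j}|X^k_{ij}|^2(a_i-a_j)(\eta'(a_i)-\eta'(a_j))\\
&\le-4\|[X_k,\beta(G)]\|_{\rm HS}^2.
\end{align*}
Here we applied $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ to $\max(a_i,a_*)$ and $\max(a_j,a_*)$. Together with \eqref{eq:key}, this yields
\begin{equation}\label{eq:ent}
\|(1-\Pi_r)\beta(G_t)\|_{\rm HS}^2\le-K_1S_t'+K\Lambda I_0
\end{equation}
for a constant $K_1>0$.

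\emph{Step 3: conclusion.} We have $\sqrt a=\beta(a)+\min(a,a_*)^{1/2}$. By \eqref{eq:low},
\[
V\le M/4+\|(1-\Pi_r)\sqrt G\|_{\rm HS}^2\le M/4+2\|(1-\Pi_r)\beta(G)\|_{\rm HS}^2+2\tr\min(G,a_*).
\]
Splitting the last trace at frequency $\kappa^{-1/2}$ gives
\[
\tr\min(G,a_*)\le Ka_*N^2/\kappa+\kappa\EE\|\nabla w\|^2.
\]
Fix $\eps$ so that the first term is at most $M/8$. Then \eqref{eq:V} and \eqref{eq:ent} give
\[
V\le M/2+K\Lambda I_0-(V+2K_1S)',\qquad0\le V+2K_1S\le K_2\Lambda M.
\]
Let $T=4K_2\Lambda$. For $t\ge T$, average this inequality over $[t-T,t]$. Since $V'\le KI_0$, we have $V_s\ge V_t-KI_0T$ on that interval, and so $V_t\le\frac34M+K\Lambda I_0$. For $t\le T$ we have directly $V_t\le KI_0T$. Hence $M\le K\Lambda I_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}

Part i) follows from Lemma \ref{lem:mean} and Proposition \ref{prop:var}, since $I_0=N^{-2}\|\nabla u_0\|^2$.

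\emph{Part ii).} Constants may now depend on $u_0$ and $t$, and also on $\kappa$ if $c\le1$. It suffices to bound $V_{tN^2}$ from below.

In $\frac d{dr}\EE\|\nabla\Phi_rz\|^2$, the $k$-th vortex contributes the expectation of $\partial_s^2\|\nabla((\Phi_rz)\circ g_k^s)\|^2$ at $s=0$. This is at most $K\EE\|\nabla\Phi_rz\|_{L^2(B_k)}^2$. Gronwall's lemma and \eqref{eq:energy} give
\begin{equation}\label{eq:short}
\ip{z,(1-Q_r)z}\le2\kappa re^{Kr}\|\nabla z\|^2.
\end{equation}

Choose a real Fourier mode $\phi$, of frequency $\xi\ne0$, with $\ip{u_0,\phi}>0$. Let $\phi^N=N^{-1}\phi(\cdot/N)$ and $F_N(s)=\ip{m_{sN^2},\phi^N}$. By Lemma \ref{lem:mean}, $F_N(s)-e^{-sC|\xi|^2}\ip{u_0,\phi}\to0$ uniformly. The spectral theorem gives $|F_N''(s)|\le K/s^2$, so the derivative of this difference tends to zero uniformly on $[t/2,t]$.

We have $C>\kappa$. Indeed, if $\chi$ is the minimiser for $e_1$, then $C-\kappa=\kappa\|\nabla\chi\|^2+\|A^{1/2}(e_1+\nabla\chi)\|^2$, and the two terms cannot both vanish. For $c>1$ we even have $C-\kappa\ge C_0>0$. So for large $N$ and $s\in[t/2,t]$,
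\[
N^2\sum_k\ip{X_km_{sN^2},X_k\phi^N}=-F_N'(s)-\kappa|\xi|^2F_N(s)\ge b_1>0.
\]
For any $0\le Q\le1$,
\[
\ip{h,Qh}\ge2\ip{h,z}-\|z\|^2-2\|h\|\ip{z,(1-Q)z}^{1/2}.
\]
Take $h=X_km_{sN^2}$ and $z=\delta X_k\phi^N$, and sum over $k$. Both $\D(m_{sN^2})$ and $\sum_k\|X_k\phi^N\|_{H^1}^2$ are at most $KN^{-2}$. By \eqref{eq:short},
\[
N^2\sum_k\ip{X_km_{sN^2},Q_rX_km_{sN^2}}\ge2\delta b_1-K\delta^2-K\delta(\kappa re^{Kr})^{1/2}.
\]
For small constants $\delta$ and $\eps$, this is at least $\delta b_1$ whenever $r\le\eps\log(e/\kappa)$. Now \eqref{eq:V} gives $V_{tN^2}\ge2\delta b_1\min\{t/2,\eps N^{-2}\log(e/\kappa)\}$.

\emph{Part iii).} By linearity and \eqref{eq:energy}, we may take $u_0$ smooth. By i) and the Borel--Cantelli lemma, almost surely $u^N_t\to\bar u_t$ for all rational $t$. The monotone functions $t\mapsto\|u^N_t\|$ then converge to $\|\bar u_t\|$ uniformly on $[0,T]$.

Let $P^N$ be the mean semigroup in the original variables, let $\phi$ be a Fourier mode, and let $q$ be rational. The process $\ip{u^N_t-\EE u^N_t,P^N_{q-t}\phi}$, $t\le q$, is a martingale. By Doob's inequality its supremum has second moment $O(N^{-2})$, so it tends to zero almost surely. Also $\|P_s^N\phi-\phi\|\le K\sqrt s\|\nabla\phi\|$. Letting $q$ range over a fine grid and using Lemma \ref{lem:mean}, we see that almost surely $\ip{u^N_t-\bar u_t,\phi}\to0$ uniformly on $[0,T]$. Since $\{\bar u_t\}_{t\le T}$ is compact in $L^2$,
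\[
\|u^N_t-\bar u_t\|^2=\|u^N_t\|^2-\|\bar u_t\|^2-2\ip{u^N_t-\bar u_t,\bar u_t}\to0
\]
uniformly on $[0,T]$. \qed

\section{Analysis of the Effective Diffusivity}\label{sec:diff}

We prove Theorem \ref{th:diff}. The bound $C(c,\kappa)\ge C_0+\kappa$ follows from \eqref{eq:C}, because $\|e_1+\nabla\chi\|\ge1$.

\subsection{The Threshold}

Let $c>1/2$, and let $h=y_1+\chi$ with $\chi$ smooth and periodic. Fix a closed disc $D\subset\Omega$. Since $h(y+e_1)-h(y)=1$, for every $a$ we have
\[
|D|\le2\int_D|h-a|^2+2\int_{D+e_1}|h-a|^2.
\]
By \eqref{eq:P1} and periodicity, $|D|\le K\int_Y\nabla h\cdot A\nabla h$. Hence $C_0>0$. For $c\le1/2$ we have $C_0=0$ by \cite[Thm.~2.8]{BMM25}. \qed

\subsection{The Linear Correction}

Let $c>\sqrt2/2$ and $c\ne1$. Let $\chi$ be the mean-zero minimiser in \eqref{eq:C} for $e_1$, and put $h=y_1+\chi$ and $I(\kappa)=\int_Y|\nabla h|^2$. The function $C(c,\cdot)$ is concave and $I(\kappa)$ is a supergradient at $\kappa$. So it suffices to show that $I(\kappa)\le K$.

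The function $h$ is smooth and solves $Lh=0$. It is odd, because $A$ is even. Write $\partial_\vartheta=y^\perp\cdot\nabla$, so that $X_0=\omega\partial_\vartheta$. The norms below are taken on $\R^2$. Note that
\[
\|\omega\partial_\vartheta h\|^2=\int_Y\nabla h\cdot A\nabla h\le C(c,1).
\]
Multiply $Lh=0$ by $\Delta h$, integrate over $Y$, and unfold the sum over $k$. Since $\partial_\vartheta$ commutes with $\Delta$,
\[
0\ge\int_{\R^2}\omega^2\partial_\vartheta^2h\,\Delta h=\int_{\R^2}\nabla(\omega^2\partial_\vartheta h)\cdot\nabla\partial_\vartheta h.
\]
Thus $\|\omega\nabla\partial_\vartheta h\|\le2\|\omega'\partial_\vartheta h\|$. As $h$ is odd, both $\partial_rh$ and $\partial_\vartheta h$ have mean zero on circles about $0$. Wirtinger's inequality gives $\|\omega\nabla h\|\le\|\omega\nabla\partial_\vartheta h\|$.

Now $r\omega'(r)\to0$ at both ends of $(0,c)$, and $\omega'/\omega$ is bounded on compact subintervals. So for each $\eps>0$,
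\begin{equation}\label{eq:boch}
\int_Y\sum_k\omega(|y-k|)^2\,|\nabla h|^2=\|\omega\nabla h\|^2\le K_\eps+\eps I(\kappa).
\end{equation}
If $c>1$, the weight on the left is positive everywhere, and we conclude by taking $\eps$ small.

If $\sqrt2/2<c<1$, the weight is positive off $\Z^2$. Let $\eta$ be a radial cutoff, supported in the interior of the core and equal to $1$ near $0$. Test $Lh=0$ against $\eta^2h$. Since $X_k\eta=0$ for all $k$, we obtain
\[
\|\eta\nabla h\|\le2\|h\nabla\eta\|\le K\|\omega\partial_\vartheta h\|\le K,
\]
where the second step is Wirtinger's inequality. This and \eqref{eq:boch} again give $I(\kappa)\le K$. \qed

\section{The Joint Limit}\label{sec:joint}

In this section $\kappa=\kappa_N\to0$. Until the last paragraph, $c>1/2$ and the hypotheses of Theorem \ref{th:joint} hold. We pass to the limit in the second identity of \eqref{eq:V}. This requires strong convergence of the sources $X_km$, and the limit of $Q_t$ on functions supported in $\Omega$.

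\subsection{Convergence of the Mean and of the Sources}

Fix $\xi\in2\pi\Z^2$. Put $D_N=A^{1/2}(N\nabla+i\xi)$ and
\begin{equation}\label{eq:bN}
b^N_\xi(\phi)=N^2a_{\xi/N}(\phi)=\|D_N\phi\|^2+\kappa N^2\|(\nabla+i\xi/N)\phi\|^2.
\end{equation}
Let $\mathcal P$ be the closure of $\{A^{1/2}\nabla\chi:\chi\in C^\infty(Y)\}$ in $L^2(Y;\mathbb C^2)$. Let $J_\xi$ be the projection of $A^{1/2}\xi$ onto $\mathcal P^\perp$, so that $\|J_\xi\|^2=C_0|\xi|^2$.

Let $\mathcal G$ be the space of smooth periodic functions that are supported in the interior of $\Omega^c$ and radial in the core. Every $g\in\mathcal G$ satisfies $A^{1/2}\nabla g=0$.

\begin{lemma}\label{lem:mosco}
The field $J_\xi$ vanishes a.e.\ off $\Omega$. Let $\phi^N_\xi(t)=e^{-tN^2L_{\xi/N}}1$ and $\phi_\xi(t)=e^{-t\mathcal B_\xi}1$. Then $\phi^N_\xi\to\phi_\xi$ in $C([0,T];L^2(Y))$, and for each $t>0$,
\[
D_N\phi^N_\xi(t)\to i\,\phi_\xi(t)_\Omega\,J_\xi\qquad\text{in }L^2(Y).
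\]
\end{lemma}

\begin{proof}
On the holes $A=0$. On the core, for $g\in\mathcal G$ and smooth $\chi$,
\[
gA^{1/2}(\xi+\nabla\chi)=A^{1/2}\nabla\big(g\,(\xi\cdot y+\chi)\big).
\]
So the left side belongs to $\mathcal P$. It follows that $gA^{1/2}\xi\in\mathcal P$ and $gJ_\xi\in\mathcal P$. The latter gives $\int g|J_\xi|^2=0$, which proves the first claim.

We next show that $b_\xi^N\to b_\xi$ in the sense of Mosco. Suppose that $\phi_N\rightharpoonup\phi$ in $L^2$ and that $b^N_\xi(\phi_N)$ is bounded. Then $A^{1/2}\nabla\phi_N\to0$. So $\phi$ is radial in the core and, by \eqref{eq:P1}, constant on $\Omega$. The second term of \eqref{eq:bN} forces $\phi\in\K_\lambda$, and its lower limit is at least the second term of $b_\xi(\phi)$. Moreover,
\begin{equation}\label{eq:pair}
\int_YD_N\phi_N\cdot J_\xi=i\int_Y\phi_N\,A^{1/2}\xi\cdot J_\xi\to i\phi_\Omega\|J_\xi\|^2.
\end{equation}
Hence $\liminf\|D_N\phi_N\|^2\ge C_0|\xi|^2|\phi_\Omega|^2$.

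For recovery sequences, it is enough to treat $\phi=\phi_\Omega+g$ with $g\in\mathcal G$, and $g=0$ if $\lambda=\infty$. These functions are dense in the form norm, because cores and holes with nonempty interior are Lipschitz domains. For $\phi_N=\phi+i\chi/N$ with $\chi$ smooth, $D_N\phi_N\to iA^{1/2}(\xi\phi+\nabla\chi)$, and the second term of \eqref{eq:bN} converges to that of $b_\xi(\phi)$. We have $A^{1/2}\xi\phi\in\phi_\Omega J_\xi+\mathcal P$, so a diagonal choice of $\chi$ gives $\phi_N\to\phi$ and $b^N_\xi(\phi_N)\to b_\xi(\phi)$.

Mosco convergence of closed forms implies strong convergence of their resolvents \cite{Mos94}, the limit being extended by zero on $\K_\lambda^\perp$. By functional calculus, $\phi^N_\xi(t)\to\phi_\xi(t)$ and $b^N_\xi(\phi^N_\xi(t))\to b_\xi(\phi_\xi(t))$ for $t>0$. The first convergence is locally uniform, since $\|\phi^N_\xi(t)-\phi^N_\xi(s)\|^2\le|t-s|\,b^N_\xi(1)\le K|\xi|^2|t-s|$.

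Each of the two terms in \eqref{eq:bN} obeys its own lower bound, so each converges. In particular $\|D_N\phi^N_\xi(t)\|\to|\phi_\xi(t)_\Omega|\|J_\xi\|$. With \eqref{eq:pair}, this gives strong convergence.
\end{proof}

\subsection{The Lifetime of a Local Fluctuation}

Let $\pi_\Omega$ be normalised area on $\Omega\subset Y$. Appendix \ref{app:lyap} proves the following.

\begin{lemma}\label{lem:lyap}
The exponent $\gamma$ is well defined and positive, and
\[
\eps_T(x):=\sup_{|v|=1}\EE\big|T^{-1}\log|D\varphi_T(x)v|-\gamma\big|\to0\quad\text{in }L^1(\pi_\Omega)\text{ as }T\to\infty.
\]
\end{lemma}

\begin{proposition}\label{prop:life}
Let $\ell=\frac12\log(1/\kappa_N)$, and let $z\in L^2(\Omega\cap B_0)$ be regarded as a function on $\T_N$. Then $\ip{z,Q_{s\ell}z}\to\|z\|^2$ if $0<s<1/\gamma$, and $\ip{z,Q_{s\ell}z}\to0$ if $s>1/\gamma$.
\end{proposition}

\begin{proof}
By density we take $z\in C^\infty_c(\Omega\cap B_0)$. Fix $s>0$. Let $(x_t,y_t)$ be the diffusion with generator $L^{(2)}$, modulo simultaneous lattice translations, started from $x_0=y_0$ with law $\pi_\Omega$. Put $\zeta_t=y_t-x_t\in\T_N$.

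The function $1_\Omega$ is an $L^2(Y)$ limit of functions $1-g$ with $g\in\mathcal G$, and $\|P_tg-g\|\le\kappa t\|\Delta g\|$. Since $\kappa\ell\to0$, the laws of $x_t$ and $y_t$ in $Y$ tend to $\pi_\Omega$ in total variation, uniformly for $t\le s\ell$. Let $Z(x,y)=\sum_jz(x+j)z(y+j)$. Uniformly for $t\le s\ell$,
\begin{equation}\label{eq:rep}
\ip{z,Q_tz}=\int_Y(e^{tL^{(2)}}Z)(x,x)\,dx=|\Omega|\,\EE Z(x_t,y_t)+o(1),
\end{equation}
because starting points outside $\Omega$ contribute at most $\|Z\|_\infty\int_{Y\setminus\Omega}P_t1_\Omega$.

We use the following principle twice. Suppose that the coefficients of a sequence of diffusions converge locally uniformly to those of a non-explosive smooth SDE with semigroup $\mathcal S_r$. Then any vague limit $\mu$ of the measures $\mu_N=\ell^{-1}\int_0^{s\ell}{\rm Law}_t\,dt$ is finite and invariant for $\mathcal S_r$. Indeed, for $0\le F\in C_c$ we have $\mathcal S^N_rF\to\mathcal S_rF$ locally uniformly, so $\mu(\mathcal S_rF)\le\liminf\mu_N(\mathcal S_r^NF)=\mu(F)$. Equality follows because $\mu\mathcal S_r$ and $\mu$ have the same mass.

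\emph{Step 1: for each $R>1$, the expected time in $[0,s\ell]$ with $1/R\le|\zeta_t|\le R$ is $o(\ell)$.} Apply the principle to $(x_t,y_t)$. The limit process is the planar two-point motion with $\kappa=0$, which leaves both the diagonal and $\Omega^{(2)}$ invariant. The marginals of a vague limit are dominated by $s\pi_\Omega$. So its off-diagonal part $\mu$ is a finite invariant measure on $\Omega^{(2)}/\Z^2$. We show that $\mu=0$.

Lebesgue measure is invariant too. Hence $\mu_\delta=(\mu-\delta\,{\rm Leb})_+$ satisfies $\mu_\delta\le\mu_\delta\mathcal S_r$, and it is invariant by equality of masses. By Proposition \ref{prop:geom} and the support theorem \cite{SV72}, the process reaches every nonempty open subset of $\Omega^{(2)}$ with positive probability from every point of $\Omega^{(2)}$. So $\mu_\delta$ is either zero or charges every such set.

Consider the open set where $A(x)$ and $A(y)$ are positive definite and $|x-y|>2c$. The generator is elliptic there, so $\mu$ has a smooth density on it. This set has infinite measure, so the density is below $\delta$ on some open subset. Thus $\mu_\delta=0$ for all $\delta>0$, and $\mu=0$.

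\emph{Step 2: for each $R$, the expected time in $[0,s\ell]$ with $|\zeta_t|\le R\sqrt\kappa$ is $o(\ell)$.} Apply the principle to $(x_t,\zeta_t/\sqrt\kappa)$. The limit process is $(\varphi_t(x),\hat\zeta_t)$, where
\[
\hat\zeta_t=M_{0,t}\hat\zeta_0+2\int_0^tM_{r,t}\,d\tilde W_r,\qquad M_{r,t}=D\varphi_t(x)D\varphi_r(x)^{-1},
\]
and $\tilde W$ is an independent planar Brownian motion. Given $\varphi$, the vector $\hat\zeta_t$ is Gaussian. Its covariance has trace at least $8t$, because $\det M_{r,t}=1$. Hence $\PP(|\hat\zeta_t|\le R)\le KR/\sqrt t$ from every starting point, and the only finite invariant measure is zero.

\emph{Step 3: growth of the separation.} Let $\rho(\zeta)=\frac12\eta(\zeta)\log(\kappa+|\zeta|^2)$, where $0\le\eta\le1$ is smooth, equals $1$ for $|\zeta|\le1/4$, and vanishes for $|\zeta|\ge1/2$. Then $\rho(0)=-\ell$, and $\rho\le0$ for small $\kappa$. We claim that
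\begin{equation}\label{eq:lln}
\EE\Big|\rho(\zeta_{s\ell})+\ell-\gamma\int_0^{s\ell}1_{\{|\zeta_t|\le1\}}dt\Big|=o(\ell).
\end{equation}
The process $\zeta$ has drift $O(|\zeta|)$ and diffusion matrix $O(\kappa+|\zeta|^2)$. So the drift and the quadratic variation rate of $\rho(\zeta_t)$ are bounded by $K$. Fix $T\ge1$ and set
\[
\Xi_t=T^{-1}\big(\rho(\zeta_{t+T})-\rho(\zeta_t)\big)-\gamma1_{\{|\zeta_t|\le1\}}.
\]
Then $\EE[\Xi_t^2\mid x_t,y_t]\le K$, and the left side of \eqref{eq:lln} is at most $KT+\int_0^{s\ell}\EE|\Xi_t|\,dt$. Write $o_R(1)$ for a quantity that tends to zero as $R\to\infty$ with $T$ fixed, uniformly in large $N$. There are three cases.
\begin{itemize}
\item If $|\zeta_t|\ge R$, then $\Xi_t=0$ unless $\zeta$ moves a distance $R-1$ in time $T$. So $\EE[|\Xi_t|\mid x_t,y_t]=o_R(1)$.
\item If $R\sqrt\kappa\le|\zeta_t|\le1/R$, the coefficients of $(x_{t+\cdot},\zeta_{t+\cdot}/|\zeta_t|)$ approach those of the derivative flow as $R\to\infty$. Convergence in law and the second moment bound give $\EE[|\Xi_t|\mid x_t,y_t]\le\eps_T(x_t)+o_R(1)$.
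\item The remaining values of $\zeta_t$ occupy expected time $o(\ell)$, by Steps 1 and 2.
\end{itemize}
Divide by $\ell$, and let $N$, then $R$, then $T$ tend to infinity. Lemma \ref{lem:lyap} gives \eqref{eq:lln}.

\emph{Step 4: conclusion.} If $\gamma s<1$, then \eqref{eq:lln} shows that $\rho(\zeta_{s\ell})\to-\infty$, so $\zeta_{s\ell}\to0$, in probability. By \eqref{eq:rep}, $\ip{z,Q_{s\ell}z}\to\int_\Omega Z(x,x)\,dx=\|z\|^2$.

If $\gamma s>1$, then \eqref{eq:lln} and $\rho\le0$ give $\int_0^{s\ell}\PP(|\zeta_t|\le1)\,dt\le\ell/\gamma+o(\ell)$. By the previous paragraph, the interval $[0,\ell/\gamma]$ already contributes $\ell/\gamma+o(\ell)$. Together with Step 1, this gives
\[
\int_{\ell/\gamma}^{s\ell}\PP(|\zeta_t|\le2c)\,dt=o(\ell).
\]
Since $Z$ vanishes for $|x-y|>2c$, we get $\int_{\ell/\gamma}^{s\ell}\ip{z,Q_tz}\,dt=o(\ell)$. The claim follows because $Q_t$ decreases.
\end{proof}

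\subsection{Proof of Theorem \ref{th:joint}}

All the evolutions are linear contractions, so in proving the limits we may take $u_0$ to be a trigonometric polynomial. Then
\[
\EE u^N_t(x)=\sum_\xi\hat u_0(\xi)e^{i\xi\cdot x}\phi^N_\xi(t,Nx).
\]
By Lemma \ref{lem:mosco}, $\EE u^N_t\rightharpoonup\bar U_t$ uniformly on $[0,T]$, and $\|\EE u^N_t\|\to\|U_t\|$. By Lemma \ref{lem:op}, each Fourier coefficient of $u^N_t$ has variance at most $KN^{-2}\|u_0\|^2$. This proves i).

For ii), put $z_k(s)=N^2(X_km_{sN^2})(k+\cdot)$. By \eqref{eq:V},
\begin{equation}\label{eq:Vz}
V_{tN^2}=2\int_0^tN^{-2}\sum_k\ip{z_k(s),Q_{(t-s)N^2}z_k(s)}\,ds.
\end{equation}
Since $\sigma_0\otimes\sigma_0\le A$, we can write $\sigma_0=A^{1/2}\varsigma$, where $|\varsigma|\le1$ and $\varsigma=0$ off $B_0$. Then
\[
z_k(s,y)=\sum_\xi\hat u_0(\xi)e^{i\xi\cdot(k+y)/N}\,\varsigma(y)\cdot D_N\phi^N_\xi(s,y).
\]
Fix $s>0$. By Lemma \ref{lem:mosco}, the $z_k(s)$ are bounded in $L^2$ and lie within $o(1)$ of the span of the functions $\varsigma\cdot J_\xi$, uniformly in $k$. This span is a fixed finite-dimensional subspace of $L^2(\Omega\cap B_0)$. On it, by Proposition \ref{prop:life} and monotonicity, $Q_{rN^2}$ converges strongly to the identity if $0<r<t_*$, and to zero if $r>t_*$. Also,
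\[
N^{-2}\sum_k\|z_k(s)\|^2=N^2\D(m_{sN^2})\to C_0\|\nabla p_s\|^2,
\]
and the left side is at most $K\|\nabla u_0\|^2$. Dominated convergence in \eqref{eq:Vz} gives
\[
\EE\|u^N_t\|^2\to\|U_t\|^2+2C_0\int_{(t-t_*)_+}^t\|\nabla p_s\|^2ds.
\]
If $t_*=0$, this is the claim. If $t_*>0$, then $\lambda=0$, so $\frac d{dt}\|U_t\|^2=-2C_0\|\nabla p_t\|^2$ and the claim follows again.

For $\xi\ne0$ we have $b_\xi(1)=C_0|\xi|^2>0$. By the spectral theorem, $\|U_t\|$ is strictly decreasing for every non-constant $u_0\in L^2$. With \eqref{eq:energy}, this completes ii).

For iii), the stated conditions say that $t_*=0$, and that $c\ge1$ or $\lambda=\infty$. In that case $U_t=e^{tC_0\Delta}u_0$, and i) and ii) give strong convergence. Conversely, strong convergence forces equality in
\[
\|\bar U_t\|\le\|U_t\|\le\|U_{(t-t_*)_+}\|\qquad\text{for all }t>0.
\]
The second equality gives $t_*=0$. The first makes $\phi_\xi(t)$ constant in $y$ for some $\xi\ne0$ and all $t$. If $c<1$ and $\lambda<\infty$, test the equation for $\phi_\xi$ against $g\in\mathcal G$ with $\int g\ne0$. This gives $\partial_t\phi_\xi=0$, contradicting $b_\xi(1)>0$.

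Finally let $c\le1/2$, so that $C_0=0$. Given $\eps>0$, there is a smooth $\chi$ such that $\phi_N=1+i\chi/N$ satisfies $b^N_\xi(\phi_N)\le\eps$ for large $N$. Then $\|e^{-tN^2L_{\xi/N}}\phi_N-\phi_N\|^2\le t\eps$. Hence $\EE u^N_t\to u_0$ in $L^2$, and by \eqref{eq:energy}, $\EE\|u^N_t-u_0\|^2\le2\ip{u_0-\EE u^N_t,u_0}\to0$. \qed

\appendix

\section{Proof of the Geometric Proposition}\label{app:geom}

We prove Proposition \ref{prop:geom}. Overlapping vortices form linked twists in the sense of \cite{BE80}. As in Sussmann's orbit theorem \cite{Sus73}, we work with the family $\mathcal V=\{g_*X_k:g\in\Gamma,\ k\in\Z^2\}$, whose flows lie in $\Gamma$. The dimension of its span is constant along orbits, both for points and for pairs. Where this dimension is full, the orbit is open.

\emph{Step 1: points.} Let $x\in\Omega\cap B_k$ with $x\ne k$, and let $k'$ be a nearest neighbour of $k$. Since $|x-k|>1-c$, the circle about $k$ through $x$ meets $B_{k'}$ in an open arc. So a twist about $k$ moves $x$ to a point of $B_{k'}$ off the line through $k$ and $k'$. There $X_k$ and $X_{k'}$ are independent. Thus $\mathcal V$ spans $\R^2$ throughout $\Omega$. As $\Omega$ is connected, it is a single orbit.

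\emph{Step 2: pairs.} Let $(x,y)\in\Omega^{(2)}$. We claim that for some $g\in\Gamma$ and some $k$, exactly one of $gx,gy$ lies in $B_k$.

Suppose not. By Step 1 we may assume that $|x|=|x-e_1|=r\in(1/2,c)$. Choose an integer $d\ge1$ with $|d-c|\le1/2$, and let $k\in\{0,e_1\}$. The circle of radius $r$ about $k$ meets $B_{k+de_1}$ in a nonempty proper arc. So $\{s:g_k^sx\in B_{k+de_1}\}$ is a periodic union of bounded intervals. Their midpoints are exactly the times at which $g^s_kx-k$ points along $e_1$.

By assumption the corresponding set for $y$ is the same. Hence $g^s_ky-k$ points along $e_1$ at exactly the same times. Since $\omega$ has constant sign, the two points have the same angular velocity and the same polar angle about $k$. So $y$ lies on the ray from $k$ through $x$, for both $k=0$ and $k=e_1$. This gives $y=x$, a contradiction.

We may therefore assume that $x\in B_k$ and $y\notin B_k$. Choose $e=\pm e_1$ with $e\cdot(k-y)\ge0$, so that $y\notin B_{k+je}$ for all $j\ge0$. If $x=k$, then $c>1$, and we replace $k$ by $k+e$. By Step 1, after a twist about $k$ the fields $X^{(2)}_k$ and $X^{(2)}_{k+e}$ span $\R^2\times\{0\}$. Since $\mathcal V$ spans $\R^2$ at $y$, its lift to pairs spans $\R^4$. As $\Omega^{(2)}$ is connected, it is a single orbit.

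\emph{Step 3: compact subsets of an orbit.} Write $\D_R(F)$ for the sum of integrals on the right of \eqref{eq:P1} or \eqref{eq:P2}. Twists preserve Lebesgue measure and move points by at most $2c$. Let $E$ be bounded, and let $g$ be a product of at most $n$ twists with times in $[-n,n]$. Telescoping gives
\begin{equation}\label{eq:word}
\int_E|F\circ g-F|^2\le K_{E,n}\D_R(F),\qquad R=R(E,n).
\end{equation}
At a point $q_0$ of the orbit, choose fields $Z_1,\dots,Z_d\in\mathcal V$ forming a basis, where $d=2$ or $4$. Put $g_s=e^{s_1Z_1}\cdots e^{s_dZ_d}$. The map $(q,s)\mapsto(q,g_sq)$ is a diffeomorphism near $(q_0,0)$. Integrating \eqref{eq:word} in $s$, we find a neighbourhood $O$ of $q_0$ with
\[
\int_O\int_O|F(q)-F(q')|^2\,dq\,dq'\le K_O\D_R(F).
\]
Chaining finitely many such neighbourhoods proves the Poincar\'e inequality on every compact subset of $\Omega$ or of $\Omega^{(2)}$. In particular, \eqref{eq:P1} holds.

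\emph{Step 4: the diagonal.} We use disjoint sheared copies of a cone, as in the proof of relative property (T) for ${\rm SL}_2(\Z)\ltimes\Z^2$ \cite{Bur91}. Since $\omega(c)=0$, there is an interval $[r_1,r_2]\subset(1/2,c)$ on which $\omega'\ne0$. For $k\in\{0,e_1\}$ let
\begin{equation}\label{eq:ann}
\mathcal A_k=\{x:r_1<|x-k|<r_2\},
\end{equation}
and enlarge $\Sigma$ to contain both annuli. For $x,y\in\mathcal A_k$, let $\alpha\in(-\pi,\pi]$ be the difference of their polar angles about $k$, and let $\beta=\omega(|x-k|)-\omega(|y-k|)$. The twist $g_k^s$ sends $(\alpha,\beta)$ to $(\alpha+s\beta,\beta)$. Define
\[
E_k(b,\eps)=\{(x,y)\in\mathcal A_k^2:|\alpha|<b|\beta|,\ |\beta|<\eps\}.
\]
If $(2n+1)b\eps<\pi$, the images of this set under $g_k^{2bj}$, $1\le j\le n$, are disjoint subsets of $\Sigma^2$. Indeed, $|\alpha/\beta-2bj|<b$ on the $j$-th image. Averaging \eqref{eq:word} over $j$ gives
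\begin{equation}\label{eq:wander}
\int_{E_k(b,\eps)}F^2\le\frac2n\int_{\Sigma^2}F^2+K_{n,b}\D_R(F).
\end{equation}

By Step 1, each $x\in\Sigma$ is sent by some $g\in\Gamma$ to a point with $|gx|=|gx-e_1|\in(r_1,r_2)$. The two circles cross transversally there. So for each unit vector $v$, the vector $Dg(x)v$ is transversal to at least one of them.

Compactness of $\Sigma\times\mathbb S^1$ and Taylor's formula now provide $b$ and finitely many pairs $(g_i,k_i)$, $i\le n_0$, with the following property. For every $\eps>0$ there is $\delta>0$ such that each $(x,y)\in\Sigma^2$ with $0<|x-y|<\delta$ is sent by some $g_i$ into $E_{k_i}(b,\eps)$.

Take $n=8n_0$, then $\eps$ with $(2n+1)b\eps<\pi$, and then $\delta$. By \eqref{eq:word} and \eqref{eq:wander},
\[
\int_{\Sigma^2\cap\{|x-y|<\delta\}}F^2\le\frac12\int_{\Sigma^2}F^2+K_\Sigma\D_R(F).
\]
Apply this to $F-a$, where $a$ is the constant given by Step 3 on the compact set $\Sigma^2\cap\{|x-y|\ge\delta\}$. Adding the two inequalities and absorbing the integral over $\Sigma^2$ proves \eqref{eq:P2}. \qed

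\section{The Lyapunov Exponent}\label{app:lyap}

We prove Lemma \ref{lem:lyap}. Realise the flow on $\T_n$ for a fixed integer $n>2c$, and lift $\pi_\Omega$ to a probability on $\T_n$. The law of $(\varphi_t(x)\bmod\Z^2,D\varphi_t(x))$ depends only on $x\bmod\Z^2$, and not on $n$. Each $\varphi_t$ preserves $\pi_\Omega$.

Let $P_t$ now be the semigroup with $\kappa=0$. For smooth $h$, the function $P_th$ converges in $L^2$ to the projection of $h$ onto invariant functions, and $\D(P_th)\to0$. By \eqref{eq:P1}, the limit is constant on $\Omega$. So $\pi_\Omega$ is ergodic, also for the time-one chain. By the subadditive ergodic theorem, $t^{-1}\log\|D\varphi_t\|_{\rm op}$ converges to a constant $\gamma\ge0$, almost surely and in $L^1(\pi_\Omega\otimes\PP)$.

We use two classical results. They apply to compositions of i.i.d.\ area-preserving diffeomorphisms of a torus, with an ergodic stationary measure and log-integrable derivative.
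\begin{itemize}
\item \emph{Furstenberg's criterion} \cite{Led86}; see also \cite[Thm.~3.18]{BBP18}. If $\gamma=0$, there is a non-random measurable family of probabilities $\nu_x$ on the projective line with $D\varphi_1(x)_*\nu_x=\nu_{\varphi_1(x)}$ almost everywhere.
\item \emph{Kifer's non-random filtration theorem} \cite[Thm.~III.1.2]{Kif86}. Either there is such a family consisting of Dirac masses, or for $\pi_\Omega$-a.e.\ $x$ and every $v\ne0$,
\begin{equation}\label{eq:kifer}
j^{-1}\log|D\varphi_j(x)v|\to\gamma\qquad\text{a.s. as }j\to\infty.
\end{equation}
\end{itemize}

We show that no such family exists. Otherwise, $\nu=\pi_\Omega(dx)\nu_x$ is preserved by almost every $\hat\varphi_1$, where hats denote lifts to the projective bundle. For smooth $F$, the martingale $\int(\hat P_{1-t}F)\circ\hat\varphi_t\,d\nu$ then has a deterministic terminal value. So its It\^o integrands, which are continuous in $t$, vanish. At $t=1$ this gives $\int\hat X_kF\,d\nu=0$. Hence $\nu$ is invariant under every lifted twist.

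Over the annulus $\mathcal A_k$ of \eqref{eq:ann}, the twist $g_k^s$ adds $s\omega'(r)$ to the slope $d\vartheta/dr$ of any line not tangent to the circle about $k$. By Poincar\'e recurrence, $\nu$-a.e.\ line over $\mathcal A_k$ is tangent to that circle. This is impossible on the open subset of $\mathcal A_0\cap\mathcal A_{e_1}$ where the two circles cross transversally. So $\gamma>0$, and \eqref{eq:kifer} holds.

It remains to obtain uniformity in $v$. Write $l_T(x,v)=T^{-1}\log|D\varphi_T(x)v|$ for $|v|=1$. We have
\[
|l_T-\gamma|=2(l_T-\gamma)_++\gamma-l_T,\qquad l_T\le T^{-1}\log\|D\varphi_T\|_{\rm op}.
\]
So it suffices to show that $\int\inf_v\EE\,l_T(x,v)\,d\pi_\Omega\to\gamma$.

Start the projective process from $x\sim\pi_\Omega$ and a measurable minimiser $v=v_T(x)$. By It\^o's formula, the integral above is the time average over $[0,T]$ of the expectation of a fixed smooth function $q$ of this process. Along any sequence $T\to\infty$, a subsequence of the averaged laws converges to a stationary measure $\nu$ with marginal $\pi_\Omega$. By stationarity, $\int q\,d\nu=\int\EE\,l_j\,d\nu$ for every $j$. The $l_j$ are bounded in $L^2$, so \eqref{eq:kifer} gives $\int q\,d\nu=\gamma$. \qed

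\begin{thebibliography}{BMM25}

\bibitem[ADH90]{ADH90} T.~Arbogast, J.~Douglas, Jr., and U.~Hornung. Derivation of the double porosity model of single phase flow via homogenization theory. \emph{SIAM J. Math. Anal.}, 21:823--836, 1990.

\bibitem[Agr24]{Agr24} A.~Agresti. On anomalous dissipation induced by transport noise. arXiv:2405.03525.

\bibitem[Bat59]{Bat59} G.~K. Batchelor. Small-scale variation of convected quantities like temperature in turbulent fluid. Part 1. \emph{J. Fluid Mech.}, 5:113--133, 1959.

\bibitem[BBP18]{BBP18} J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith. Lagrangian chaos and scalar advection in stochastic fluid mechanics. arXiv:1809.06484.

\bibitem[BBP21]{BBP21} J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith. Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes. \emph{Probab. Theory Related Fields}, 179:777--834, 2021.

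\bibitem[BE80]{BE80} R.~Burton and R.~W. Easton. Ergodicity of linked twist maps. In \emph{Global Theory of Dynamical Systems}, Lecture Notes in Math. 819. Springer, 1980.

\bibitem[BMM25]{BMM25} F.~Butori, A.~Mayorcas, and S.~Morlacchi. Homogenisation of a passive scalar transported by locally supported white noise. arXiv:2509.06878.

\bibitem[BS04]{BS04} M.~Sh. Birman and T.~A. Suslina. Second order periodic differential operators. Threshold properties and homogenization. \emph{St. Petersburg Math. J.}, 15:639--714, 2004.

\bibitem[Bur91]{Bur91} M.~Burger. Kazhdan constants for ${\rm SL}(3,\Z)$. \emph{J. Reine Angew. Math.}, 413:36--67, 1991.

\bibitem[FGL22]{FGL22} F.~Flandoli, L.~Galeati, and D.~Luo. Eddy heat exchange at the boundary under white noise turbulence. \emph{Philos. Trans. Roy. Soc. A}, 380:20210096, 2022.

\bibitem[FGL24]{FGL24} F.~Flandoli, L.~Galeati, and D.~Luo. Quantitative convergence rates for scaling limit of SPDEs with transport noise. \emph{J. Differential Equations}, 394:237--277, 2024.

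\bibitem[Gal20]{Gal20} L.~Galeati. On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 8:833--868, 2020.

\bibitem[GY21]{GY21} B.~Gess and I.~Yaroslavtsev. Stabilization by transport noise and enhanced dissipation in the Kraichnan model. arXiv:2104.03949.

\bibitem[Kif86]{Kif86} Y.~Kifer. \emph{Ergodic Theory of Random Transformations}. Birkh\"auser, 1986.

\bibitem[KLM25]{KLM25} S.~Kotitsas, D.~Luo, and M.~Maurelli. Edwards--Wilkinson limit for a stochastic advection-diffusion PDE. arXiv:2509.07956.

\bibitem[KS13]{KS13} I.~V. Kamotski and V.~P. Smyshlyaev. Two-scale homogenization for a general class of high contrast PDE systems with periodic coefficients. arXiv:1309.4579.

\bibitem[Led86]{Led86} F.~Ledrappier. Positivity of the exponent for stationary sequences of matrices. In \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186. Springer, 1986.

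\bibitem[LTZ24]{LTZ24} D.~Luo, B.~Tang, and G.~Zhao. An elementary approach to mixing and dissipation enhancement by transport noise. arXiv:2402.07484.

\bibitem[Mos94]{Mos94} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.}, 123:368--421, 1994.

\bibitem[Sus73]{Sus73} H.~J. Sussmann. Orbits of families of vector fields and integrability of distributions. \emph{Trans. Amer. Math. Soc.}, 180:171--188, 1973.

\bibitem[SV72]{SV72} D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~III, 333--359, 1972.

\end{thebibliography}
\end{document}
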